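# Typical time averages and global attraction at high Rayleigh number for the Lorenz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour, and hence the heat transport, of typical solutions of the Lorenz '63 equations at large Rayleigh number $\rho$. For all Prandtl numbers $\sigma$ and shape parameters $\beta$ off two bifurcation lines, the solution converges to a stable non-zero equilibrium or to the stable symmetric periodic orbit, except for a set of initial data of volume at most $e^{-c\sqrt\rho}$. For Lorenz's values $\sigma=10$, $\beta=8/3$ and all large $\rho$, every solution converges to that orbit or to one of the three unstable equilibria. The proofs use an exact identity that controls the passage through the separatrix, and a reduction of the averaged equations to a Liénard system.

## 1. Introduction

Upper bounds on time averages hold for all solutions of a dynamical system, but an experiment sees only those that attract a noticeable set of initial data. The Lorenz equations
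$$X'=\sigma(Y-X),\qquad Y'=\rho X-Y-XZ,\qquad Z'=-\beta Z+XY, \tag{1.1}$$
with $\sigma,\beta,\rho>0$, are the standard test case for this difference. Their *transport*
$$H(\mathbf X_0)=\limsup_{t\to\infty}\frac1t\int_0^tXY\,dt'$$
is the truncated form of the convective heat flux. Souza and Doering [13] proved that for $\rho>1$ it is at most $H_\pm=\beta(\rho-1)$, the value at the non-zero equilibria $\mathbf X_\pm$. Whether this value is observed at large $\rho$ depends on
$$\lambda=\frac{\sigma+1}{\beta+2}.$$
The equilibria are stable for large $\rho$ if $\lambda<1$, and unstable if $\lambda>1$.

The limit $\rho\to\infty$ is integrable. Robbins [12] found a stable periodic orbit near this limit. Sparrow, partly with Swinnerton-Dyer, derived the averaged equations formally [14, Chapter 7 and Appendix K]. Ovsyannikov, Rademacher, Welter and Lu [10] proved that a locally stable symmetric periodic orbit $\mathbf X_{\rm sym}$ exists for $\lambda>2/3$, together with two asymmetric saddle orbits for $2/3<\lambda<1$. They computed the transport $H_{\rm sym}<H_\pm$.

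These results are local and do not say which transport a given initial condition produces. It is observed numerically in [10], and left open, that $\mathbf X_{\rm sym}$ is the only attractor for $\lambda>1$ and large $\rho$. For $\sigma=10$, $\beta=8/3$ this picture goes back to Sparrow. The global convergence results that we know of concern equilibria; see [11] and its references.

The obstacle is that averaging fails on the separatrix of the integrable limit, which solutions may have to cross. A solution can stay near the separatrix for a long time and leave it far from where it arrived. The formal analyses of Sparrow [14] and Fowler [4] indicate that, for some parameters, this creates strange invariant sets at arbitrarily large $\rho$.

In this paper we settle the question for typical solutions and all $\sigma,\beta$ with $\lambda\notin\{2/3,1\}$. In a region of the natural size $|X|\lesssim\sqrt\rho$, $|Y|,|Z|\lesssim\rho$, all initial data outside a set of Lebesgue measure $e^{-c\sqrt\rho}$ lead to

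- $\mathbf X_\pm$ if $\lambda<2/3$,
- $\mathbf X_\pm$ or $\mathbf X_{\rm sym}$ if $2/3<\lambda<1$,
- $\mathbf X_{\rm sym}$ if $\lambda>1$.

This is Theorem 4.1. No hypothesis on other invariant sets is needed. Because the bound is exponential, it remains informative in a fixed ball of the original variables, which is only polynomially small after rescaling.

We then show that a condition on one orbit of the averaged system gives convergence of *all* solutions (Theorem 4.3). We verify it for Lorenz's parameters by hand, from tabulated elliptic integrals. Thus for $\sigma=10$, $\beta=8/3$ and all large $\rho$, the basin of $\mathbf X_{\rm sym}$ is exactly the complement of the stable manifolds of the three equilibria (Theorem 4.5).

## 2. The averaged system at large Rayleigh number

### 2.1. Scaling and an exact identity

As in [10, 14], put
$$\varepsilon=\rho^{-1/2},\qquad X=\varepsilon^{-1}\xi,\qquad Y=\varepsilon^{-2}\sigma^{-1}\eta,\qquad Z=\varepsilon^{-2}(1+\sigma^{-1}\zeta).$$
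We keep the original time $t$ and use $A=\xi^2/2-\zeta$ in place of $\zeta$. With $b=2\sigma-\beta$, system (1.1) becomes
$$\dot\xi=\frac{\eta}{\varepsilon}-\sigma\xi,\qquad \dot\eta=\frac{\xi}{\varepsilon}\Big(A-\frac{\xi^2}{2}\Big)-\eta,\qquad \dot A=\beta(\sigma-A)-\frac b2\xi^2 .\tag{2.1}$$
The flow multiplies volumes by $e^{-\kappa t}$, where $\kappa=\sigma+1+\beta$. For $B^2=\eta^2+\zeta^2$ we have
$$\tfrac{d}{dt}B^2\le-\min(2,\beta)B^2+\beta\sigma^2,\qquad \dot A=-2\sigma A-b\zeta+\beta\sigma. \tag{2.2}$$
So forward orbits of bounded sets are bounded, and there is an absorbing ball, both uniformly in $\varepsilon$. All solutions below lie in a fixed bounded set. Constants $c,C>0$ may depend on this set and on $\sigma,\beta$, but not on $\varepsilon$.

The terms of order $1/\varepsilon$ in (2.1) define the *fast flow*. It is a Duffing oscillator with parameter $A$ and energy
$$V=\tfrac12\eta^2+\tfrac18\xi^4-\tfrac12A\xi^2=\tfrac12(B^2-A^2).$$
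A small correction of $V$ satisfies a linear equation. Set
$$\omega=\tfrac23(\beta+2),\qquad c_0=\tfrac13(1-\beta),\qquad c_1=\tfrac12c_0(\sigma+1-\omega),\qquad \Delta(A)=\tfrac16(6\sigma-\beta-2)A-\tfrac12\beta\sigma .$$

**Lemma 2.1.** *The function $h=V+\varepsilon c_0\xi\eta+\varepsilon^2c_1\xi^2$ satisfies*
$$\dot h=-\omega h+\big(\Delta(A)+\varepsilon^2c_1(\omega-2\sigma)\big)\xi^2. \tag{2.3}$$

*Proof.* Using $\eta^2=2V+A\xi^2-\xi^4/4$, we compute
$$\dot V=-\eta^2-\sigma\xi^2\big(\tfrac12\xi^2-A\big)-\tfrac12\xi^2\dot A=-2V+\big((\sigma-1)A-\tfrac\beta2(\sigma-A)\big)\xi^2+\tfrac{1-\beta}4\xi^4, \tag{2.4}$$
$$\varepsilon\tfrac{d}{dt}(\xi\eta)=\eta^2+A\xi^2-\tfrac12\xi^4-\varepsilon(\sigma+1)\xi\eta=2V+2A\xi^2-\tfrac34\xi^4-\varepsilon(\sigma+1)\xi\eta, \tag{2.5}$$
and $\varepsilon^2\frac{d}{dt}\xi^2=2\varepsilon\xi\eta-2\sigma\varepsilon^2\xi^2$. In $\dot h+\omega h$, the choice of $c_0$ removes the term $\xi^4$, and the choice of $c_1$ removes the term $\xi\eta$. ∎

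Quartic functions of this kind are well known for the Lorenz equations [5]. When the bracket in (2.3) vanishes identically, $he^{\omega t}$ is an integral found by Kuś [7].

Note that $\Delta(0)<0$ and $\Delta(\sigma)=\sigma(\beta+2)(\lambda-2/3)$. For $\lambda>2/3$ the zero of $\Delta$ is
$$A_c=\frac{3\beta\sigma}{6\sigma-\beta-2}\in(0,\sigma).$$

### 2.2. Action variable and Liénard form

We describe the level sets of $(A,V)$ in the notation of [10].

- In $D_1=\{V>0\}$ a level set is one symmetric closed orbit.
- In $D_2=\{V<0\}$ it is a pair of closed orbits, or a pair of centres when $B=0$.
- On $D_3=\{V=0,\ A>0\}$ it is a saddle with two homoclinic loops.
- For $V=0$, $A\le0$ it is a point.

On each level set, all invariant probability measures of the fast flow give $\xi^2$ the same mean $x(A,V)$. On $D_3$ this holds because the only such measure sits at the saddle. By compactness $x$ is continuous, and $x>0$ exactly when $V\neq0$. Averaging (2.1) and (2.3) gives
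$$\dot A=\beta(\sigma-A)-\tfrac b2\,x,\qquad \dot V=-\omega V+\Delta(A)\,x. \tag{2.6}$$
Solutions of (2.6) are not unique, since they may cross $D_3$ or *slide* along it for an interval of time.

Let $J(A,V)\ge0$ be the area enclosed by the level set in the $(\xi,\eta)$-plane. Then $(A,J)$ are coordinates on the set of level sets, volume projects to $dA\,dJ$, and $D_3=\{J=\frac{16}3A^{3/2},\,A>0\}$. Write $\langle\cdot\rangle$ for the fast average and $\tau$ for the sum of the periods on the level set. For $J>0$ and off $D_3$,
$$\partial_VJ=\tau,\qquad\partial_AJ=\tfrac12\tau x,\qquad J=\tau\langle\eta^2\rangle,\qquad \langle\xi^2(\tfrac12\xi^2-A)\rangle=\langle\eta^2\rangle .$$
Averaging the first expression in (2.4) therefore turns (2.6) into
$$\dot A=\beta(\sigma-A)-\tfrac b2\,x,\qquad \dot J=(b\,\Theta-\sigma-1)J,\qquad \Theta=\frac{\langle\xi^4\rangle-\langle\xi^2\rangle^2}{4\langle\eta^2\rangle}. \tag{2.7}$$

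The fast flow is invariant under $(\xi,\eta,A)\mapsto(l\xi,l^2\eta,l^2A)$, up to a change of time. Hence, with
$$r=\Big(\frac{16}{3J}\Big)^{2/3},\qquad s=rA,$$
both $\Theta$ and $\chi=rx$ are functions of $s$ alone. The sets $D_1,D_3,D_2$ correspond to $s<1$, $s=1$, $s>1$. The following is proved in Appendix A.

**Lemma 2.2.** *The function $\Theta$ extends continuously to $s=1$. On $(-\infty,1)$ it increases from $0$ to $2$, and on $(1,\infty)$ it decreases from $2$ to $1$, in both cases with non-zero derivative. If $\Theta(s)>1/2$, then $s>0$.*

So the right-hand side of (2.7) is a continuous vector field $F$ on the half-plane $J\ge0$. Off $D_3$ its divergence is $-\kappa$. To see this, apply the divergence theorem for (2.1) to test functions of $(A,J)$. Written out, the identity says $\chi'/2=\Theta-\frac23s\Theta'$. Thus $\Phi=\chi/2+\frac23s\Theta$ is $C^1$, with $\Phi'=\frac53\Theta$.

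In the variables $s$ and $R=\beta\sigma r>0$, system (2.7) takes the Liénard form
$$\dot s=R-\Pi(s),\qquad \dot R=\gamma(s)R, \tag{2.8}$$
where
$$\Pi=\big(\beta-\tfrac23(\sigma+1)\big)s+b\,\Phi,\qquad \gamma=\tfrac23(\sigma+1-b\,\Theta),\qquad \Pi'=\kappa-\tfrac52\gamma. \tag{2.9}$$

### 2.3. Global dynamics of the averaged system

From now on $\lambda\notin\{2/3,1\}$.

**Proposition 2.3.** *Solutions of (2.7) are unique and bounded in forward time. The equilibria are:*

- *$q_0=(\beta/2,0)$, which is stable for $\lambda<1$ and a saddle for $\lambda>1$;*
- *a hyperbolic sink $q_1\in D_1$, if $\lambda>2/3$;*
- *a hyperbolic saddle $q_2\in D_2$, if $2/3<\lambda<1$.*

*Every bounded half-orbit converges to an equilibrium, and there is no homoclinic orbit.*

*Proof.* Boundedness follows from the averaged form of (2.2). Since $|\dot J|\le CJ$, the line $J=0$ and its complement are invariant. On that line $x=2\max(A,0)$, so the equation is Lipschitz.

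For $J>0$, uniqueness needs checking only at $s=1$. If $p=R-\Pi(s)\neq0$ there, take $s$ as independent variable; the equation for $R$ is then Lipschitz in $R$. If $p=0$, then $\dot p=\gamma(1)R\ne0$ because $\lambda\neq2/3$, so $|p|\asymp|1-s|^{1/2}$ nearby. On each half-orbit
$$\frac{d}{ds}\frac{p^2}2=\gamma\,(\Pi+p)-\Pi'p .$$
The Lipschitz constant with respect to $p^2$ is $O(|1-s|^{-1/2})$. This is integrable, so Gronwall's lemma gives uniqueness.

The only equilibrium on $J=0$ is $q_0$. It attracts within this line at rate $2\sigma$, and $\dot J/J\to b-\sigma-1=\sigma-\beta-1$ there.

The other equilibria have $\Theta(s)=(\sigma+1)/b$ and $R=\Pi(s)$. By Lemma 2.2 there is exactly one such $s<1$ if $\lambda>2/3$, exactly one such $s>1$ if $2/3<\lambda<1$, and no other. As $(\sigma+1)/b>1/2$, we have $s>0$ and $\Pi=\beta s+b\chi/2>0$ there. The linearization of (2.8) has trace $-\kappa$ and determinant $\frac23bR\,\Theta'$. This gives the stated types.

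After multiplication by $R^{-7/2}$, the field (2.8) has divergence $-\kappa R^{-7/2}$. By Green's theorem there is no periodic or homoclinic orbit in $J>0$. There is none on $J=0$ either. There is at most one saddle, so there is no cycle of equilibria. The Poincaré–Bendixson theorem holds for continuous planar fields with unique solutions [6, Chapter VII]. Applied to $F$, extended by reflection in $J=0$, it completes the proof. ∎

## 3. From the averaged system to the Lorenz equations

### 3.1. Passage through the separatrix

A *limit path* is a locally uniform limit of $(A,V)(t_n+\cdot)$ along solutions of (2.1) with $\varepsilon_n\to0$. It is *complete* if it is defined for all $t\in\mathbb R$. The next lemma is an instance of averaging by invariant measures [3].

**Lemma 3.1.** *Every such sequence has a convergent subsequence, and every limit path solves (2.6).*

*Proof.* The functions $A$ and $h$ are uniformly Lipschitz in $t$, and $h-V=O(\varepsilon)$. Every invariant measure of the fast flow integrates the continuous function $\xi^2-x(A,V)$ to zero. Its averages over fast time $L$ therefore tend to zero as $L\to\infty$, uniformly on bounded sets.

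On a time interval of length $\varepsilon L$, a solution of (2.1) is $O_L(\varepsilon)$-close to a fast orbit. Hence $\int(\xi^2-x)\,dt\to0$ on bounded intervals. We can now pass to the limit in the equations for $A$ and $h$. ∎

We will repeatedly use the following consequence of (2.6):
$$e^{\omega t}V\ \text{ is non-decreasing while }\Delta(A)\ge0,\ \text{ and non-increasing while }\Delta(A)\le0. \tag{3.1}$$

The next lemma shows that sliding requires $h$ to be exponentially small.

**Lemma 3.2.** *Let $I\subset(0,\infty)$ be a compact interval on which $\Delta\neq0$. There is $C$ such that the following holds for small $\varepsilon$. Let $\varepsilon\le y\le1/2$ and $d\le1$. Suppose that $A(t)\in I$ for $|t-t_0|\le d$, that $h(t_0)\neq0$, and that*
$$d\ge C\Big(\varepsilon\log\big(2+|h(t_0)|^{-1}\big)+y\log(1/y)\Big).$$
*Then $|h(t_0+d)|\ge y$ or $|h(t_0-d)|\ge y$.*

*Proof.* Put $p=\xi\eta$. While $\xi^2\le\min I$, equation (2.5) and $|h|\le C(\xi^2+\eta^2)$ give
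$$\varepsilon\dot p\ge c(\xi^2+\eta^2)\ge c\,(|p|+|h|). \tag{3.2}$$
Since $p$ is bounded, (3.2) can hold together with $|h|\ge y'$ for a time of at most $C\varepsilon\log(2+1/y')$. Also $|\dot\xi|\le C/\varepsilon$. Hence, with a larger $C$, any window of length $C\varepsilon\log(2+1/y')$ on which $|h|\ge y'$ carries $\int\xi^2dt\ge c\varepsilon$.

Move forward from $t_0$ if $h(t_0)$ has the sign of $\Delta$, and backward otherwise. By (2.3), in that direction $e^{\omega(t-t_0)}|h|$ grows at a rate of at least $c\xi^2$. After $j\geq1$ consecutive windows we therefore have $|h|\ge c\varepsilon j$ for the rest of the interval. It suffices to use $n=O(y/\varepsilon)$ windows. Their total length is at most
$$C\varepsilon\log\big(2+|h(t_0)|^{-1}\big)+C\sum_{j\le n}\varepsilon\log\Big(2+\frac1{\varepsilon j}\Big),$$
and the sum is $O(y\log(1/y))$. ∎

Call a solution *$\delta$-regular* on a time interval if $|h(t)|\ge e^{-\delta/\varepsilon}$ at all $t\in\delta\mathbb Z$ in that interval.

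**Proposition 3.3.** *A limit path of $\delta_n$-regular solutions with $\delta_n\to0$ is an orbit of $F$.*

*Proof.* Suppose that the path slides. On $D_3$ we have $\dot A=\beta(\sigma-A)$, and $\Delta(\sigma)\ne0$. So the path slides on some interval on which $\Delta(A)\neq0$. Apply Lemma 3.2 at a grid time near the middle of that interval, with $d$ and then $y$ small and fixed. This is possible for large $n$, because $\varepsilon_n\log(1/|h|)\le\delta_n$ at grid times. It gives $|V|\ge y$ at a point of the interval, a contradiction.

So the path does not slide. By (3.1) it meets $\{V=0,\ A\geq0\}$ only at isolated times. At a zero of $\Delta$ we use (3.1) on each side separately; there $\dot A\ne0$. At the corner $A=V=0$ we have $\dot A=\beta\sigma$ and $\Delta<0$, so the same argument applies.

At all other times with $J>0$ the path solves (2.7). Since $|\dot J|\le CJ$, either $J\equiv0$ or $J$ never vanishes. As $F$ is continuous, in both cases the path solves (2.7) at all times. ∎

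### 3.2. Neighbourhoods of the averaged equilibria

We need local statements that are uniform in $\varepsilon$. The periodic orbits below are those of [10].

**Lemma 3.4.** *Each equilibrium $q$ of $F$ has a neighbourhood $\mathcal N_q$ in the $(A,J)$-half-plane such that the following holds for small $\varepsilon$.*

1. *Every solution that stays in $\mathcal N_q$ for all $t\geq0$ converges to one of $\mathbf X_\pm$ if $q=q_0$, to the symmetric periodic orbit $\mathbf X_{\rm sym}$ if $q=q_1$, and to one of two asymmetric periodic orbits if $q=q_2$.*
2. *If $q$ is stable, there is a smaller neighbourhood, independent of $\varepsilon$, such that solutions meeting it remain in $\mathcal N_q$.*
3. *If $q$ is a saddle, the initial data whose solutions stay in $\mathcal N_q$ during $[0,t]$ have volume at most $C\varepsilon^{-C}e^{-ct}$.*

*Proof.* **The points $q_1,q_2$.** The return map to a section, in coordinates $(A,J)$, is $P_\varepsilon=\mathrm{id}+\varepsilon G(\cdot,\varepsilon)$. Here $G$ is smooth and $G(\cdot,0)$ is a positive multiple of $F$. The return time is of order $\varepsilon$.

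The implicit function theorem gives a fixed point. By hyperbolicity there is a non-degenerate quadratic form $Q$ with
$$Q(P_\varepsilon v-P_\varepsilon v')\ge Q(v-v')+c\varepsilon|v-v'|^2$$
on a fixed ball. Summing this inequality proves (1). For $q_1$ the form is negative definite, which gives (2). By uniqueness, that orbit equals its mirror image.

For $q_2$, differences with $Q>0$ grow by a factor $1+c\varepsilon$ per return. The points that stay for time $t$ thus meet each line in a fixed $Q$-positive direction in a set of diameter $O(e^{-ct})$. This gives (3).

**The point $q_0$.** By symmetry it suffices to treat $\mathbf X_+$, whose coordinates are
$$\xi_*^2=\beta(1-\varepsilon^2),\qquad\eta_*=\varepsilon\sigma\xi_*,\qquad\zeta_*=-\sigma\varepsilon^2 .$$
Put $\alpha=A-A_*$, $w=(\eta-\eta_*,\zeta-\zeta_*)$ and $n^2=\alpha^2+|w|^2$. Using $\xi^2-\xi_*^2=2(\alpha+w_2)$, we obtain
$$\dot\alpha=-2\sigma\alpha-bw_2,\qquad \dot w_1=-\frac\xi\varepsilon w_2-w_1+O(\varepsilon n),\qquad \dot w_2=\frac\xi\varepsilon w_1+\sigma\alpha+(\sigma-\beta)w_2+O(n^2).$$
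Up to errors $O(n^2(n+\varepsilon))$,
$$\varepsilon\tfrac d{dt}(w_1w_2)=\xi_*(w_1^2-w_2^2),\qquad \varepsilon\tfrac d{dt}(\alpha w_1)=-\xi_*\alpha w_2 .$$
Adding $O(\varepsilon)$ multiples of $w_1w_2$ and $\alpha w_1$ therefore changes the derivatives of $|w|^2$ and $\alpha^2$ into $(\sigma-\beta-1)|w|^2$ and $-4\sigma\alpha^2$, with the same errors. So there is a quadratic form
$$Q=\operatorname{sgn}(\lambda-1)|w|^2-\alpha^2+O(\varepsilon n^2)\qquad\text{with}\qquad \dot Q\ge cn^2$$
on a fixed ball. This proves (1) and (2).

Now let $\lambda>1$, and let a solution stay in the ball during $[0,t]$. The function $m(u)=Q(t-u)-Q(u)$ is non-negative for $u\leq t/2$ and satisfies $m'\le-cm$. Hence $\int_u^{t-u}n^2\le Ce^{-cu}$. Since $|\frac d{dt}n^2|\le Cn^2$, we get $n\le\varepsilon^2$ on $[t_1,t-t_1]$ with $t_1=C\log(1/\varepsilon)$. We may assume $t>2t_1+1$, as (3) is trivial otherwise.

On the ball $n\le\varepsilon^2$ the nonlinear terms have Lipschitz constant $O(\varepsilon)$. So the inequality $\dot Q\ge cn^2$ also holds for the difference of two solutions there. At time $t_1$ our set consequently meets each plane $\alpha=\mathrm{const}$ in a set of diameter $O(e^{-c(t-2t_1)})$. Going back to time $0$ multiplies volume by $e^{\kappa t_1}$, which is a power of $\varepsilon$. ∎

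Let $\mathcal U$ be the union of the smaller neighbourhoods in (2) over all stable equilibria. For $\lambda>2/3$ there is exactly one saddle. We call it $S$ and write $\mathcal N=\mathcal N_S$. For $\lambda<2/3$ we put $\mathcal N=\emptyset$.

## 4. Global attraction

### 4.1. Typical solutions

We can now prove the main result.

**Theorem 4.1.** *Let $\sigma,\beta>0$ with $\lambda\notin\{2/3,1\}$, and let $M>0$. There are $c,\rho_0>0$ such that the following holds for all $\rho\ge\rho_0$. Outside a set of Lebesgue measure at most $e^{-c\sqrt\rho}$, every initial condition with*
$$|X|\le M\sqrt\rho,\qquad|Y|\le M\rho,\qquad|Z|\le M\rho$$
*gives a solution of (1.1) that converges to*

- *$\mathbf X_+$ or $\mathbf X_-$, if $\lambda<2/3$;*
- *$\mathbf X_+$, $\mathbf X_-$ or $\mathbf X_{\rm sym}$, if $2/3<\lambda<1$;*
- *$\mathbf X_{\rm sym}$, if $\lambda>1$.*

*Proof.* In the variables of (2.1) the initial data lie in a fixed bounded set. The scaling changes volume only by the factor $\sigma^{-2}\varepsilon^{-5}$. By Lemma 3.4, it therefore suffices to show that the data whose solutions never meet $\mathcal U$ have volume $O(e^{-c/\varepsilon})$.

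We claim that there are $\delta,T_0,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $T\geq 2T_0$, every solution that avoids $\mathcal U$ and is $\delta$-regular on $[0,T]$ lies in $\mathcal N$ during $[T_0,T-T_0]$.

If not, we find $\varepsilon_n,\delta_n\to0$, and solutions that are outside $\mathcal N$ at times $t_n$ whose distance from both ends of the interval tends to infinity. By Proposition 3.3, a limit path centred at $t_n$ is a complete bounded orbit of $F$. It avoids the interior of $\mathcal U$, and it is not the constant orbit $S$. By Proposition 2.3 it converges to an equilibrium in both time directions, and that equilibrium cannot be stable. So it is homoclinic to $S$, which is impossible. This proves the claim.

Now choose $T=\delta/(4\kappa\varepsilon)$. By the claim and Lemma 3.4(3), the $\delta$-regular solutions avoiding $\mathcal U$ start in a set of volume at most
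$$Ce^{\kappa T_0}\varepsilon^{-C}e^{-c(T-2T_0)} .$$

It remains to bound the other solutions. The function $h$ is quadratic in $\eta$ with leading coefficient $1/2$. So the set $\{|h|<e^{-\delta/\varepsilon}\}$ has volume $O(e^{-\delta/(2\varepsilon)})$ in any bounded region. Pulling it back from each grid time, we see that the solutions which are not $\delta$-regular start in a set of volume at most
$$C(1+T/\delta)\,e^{\kappa T}e^{-\delta/(2\varepsilon)}\le C\varepsilon^{-1}e^{-\delta/(4\varepsilon)}.$$
Both bounds are $O(e^{-c/\varepsilon})$. ∎

*Remark.* The general theory of averaging through a separatrix is due to Neishtadt [9]. It describes most solutions over a finite slow time, under a transversality assumption. Here that assumption fails at $A=A_c$, the separatrix degenerates at $A=0$, and we need infinite time. Identity (2.3) handles the first two difficulties, and Proposition 2.3 the third.

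### 4.2. All solutions

Let $\lambda>2/3$. The origin of (1.1) corresponds to the point $O=(\sigma,0)\in D_3$ of the $(A,V)$-plane, that is, to $(s,R)=(1,\beta)$. In general the point of $D_3$ with coordinate $A$ has $R=\beta\sigma/A$, and $\Pi(1)=\beta\sigma/A_c>\beta$. So the orbit of $F$ through $O$ enters $D_1$. As Sparrow [14] saw, what matters is whether it comes back. We consider the condition

> **(N)** The solution of (2.8) starting at $(1,\beta)$ satisfies $s<1$ for all $t>0$.

Write $q_1=(s_*,\Pi_*)$ in the coordinates of (2.8).

**Lemma 4.2.** *Under (N), every orbit of $F$ starting on $D_3$ with $A\in[A_c,\sigma]$ stays in $D_1$ for $t>0$ and converges to $q_1$.*

*Proof.* Such an orbit starts at $(1,R_0)$ with $\beta\le R_0\le\Pi(1)$, and it enters $s<1$. If it stays there, it converges to $q_1$ by Proposition 2.3. In particular, this holds for $R_0=\beta$.

Suppose that it first returns at $(1,R_1)$. Then $R_1\ge\Pi(1)$, and $R_1>R_0$ because there are no periodic orbits. Since $\dot R\le0$ for $s_*\le s\le1$, the arc enters $s<s_*$. It crosses the line $s=s_*$ leftwards below $q_1$ and rightwards above $q_1$. So the arc, closed by a segment of $s=1$, has non-zero winding number about $q_1$.

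The point $(1,\beta)$ lies in the unbounded component of the complement of this curve. Its orbit converges to $q_1$ without meeting the arc or the line $s=1$. This is a contradiction. ∎

**Theorem 4.3.** *Let $\lambda>2/3$, $\lambda\ne1$, and assume (N). For all sufficiently large $\rho$, every solution of (1.1) converges to one of the three equilibria, to $\mathbf X_{\rm sym}$, or, if $\lambda<1$, to one of the two asymmetric periodic orbits.*

*Proof.* **Step 1.** We classify the complete bounded limit paths that avoid the interior of $\mathcal U$. They are now allowed to slide. Since $b>0$, they satisfy $A\le\sigma$.

Suppose that such a path visits $D_1$. If it stays in $D_1$ for all earlier times, it converges backwards to $q_1$, which is excluded. Otherwise it entered $D_1$ from $V=0$, and by (3.1) it did so with $A\in[A_c,\sigma]$. Lemma 4.2 then takes it to $q_1$, which is excluded as well. Hence $V\le0$ at all times.

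Suppose that $V=0$ at a time when $A\le A_c$. Then (3.1) and $V\le0$ force $V=0$ and $\dot A=\beta(\sigma-A)$ at all earlier times, so the path is unbounded. Thus $V$ can vanish only where $A>A_c$. After such a time, (3.1) gives $V\equiv0$, and the path slides towards $O$.

By Proposition 2.3 the path is therefore one of the following:

- the constant $S$;
- the constant $O$;
- a branch of the unstable manifold of $S$, followed up to its first point on $D_3$ and then continued by sliding towards $O$.

There are at most two such branches. Up to and including its first point on $D_3$, each has $A$ bounded away from $\sigma$, because $A(S)<\sigma$ and $\dot A\le\beta(\sigma-A)$.

**Step 2.** Let $\mathcal B_d=\{|A-\sigma|\le d,\ |V|\le d\}$ with $d$ small. By Step 1, a path that lies in $\mathcal B_d$ is sliding. It stays in $\mathcal B_d$, and lies in its interior one time unit later. Moreover, every path other than $S$ eventually enters the interior of $\mathcal B_d$.

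By Lemma 3.1 and compactness, there is $T_0$ such that for small $\varepsilon$ the following holds for every solution that starts in the absorbing ball and avoids $\mathcal U$, at all times $t\ge T_0$:

- if it is in $\mathcal B_d$ at time $t$, it stays in $\mathcal B_{2d}$ during $[t,t+1]$ and is in $\mathcal B_d$ at time $t+1$;
- if it is outside $\mathcal N$ at time $t$, it is in $\mathcal B_d$ at some later time.

So every solution meets $\mathcal U$, or eventually stays in $\mathcal N$, or eventually stays in $\mathcal B_{2d}$. Lemma 3.4 covers the first two cases.

**Step 3.** In the third case, consider a complete solution in the $\omega$-limit set. It lies in $\mathcal B_{2d}$. Fix an interval $I$ around $\sigma$ on which $\Delta>0$, independently of $d$.

If $\xi^2\le\min I$ at all times, then (3.2) shows that $\xi^2+\eta^2$ is integrable. So $\xi\eta$ is non-decreasing and tends to zero at both ends. Hence $\xi=\eta=0$, and the solution is the origin.

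Otherwise (2.3), integrated from $-\infty$, gives $h\ge c\varepsilon$ at some time. Lemma 3.2, applied on a unit time interval, then gives $|h|\ge y$ at another time, with $y>0$ independent of $d$ and $\varepsilon$. This is impossible in $\mathcal B_{2d}$ if $d<y/4$ and $\varepsilon$ is small. So the $\omega$-limit set is the origin. ∎

### 4.3. The classical parameter values

**Proposition 4.4.** *Condition (N) holds for $\sigma=10$, $\beta=8/3$.*

*Proof.* Put $\Gamma(s)=\frac25(\kappa s-\Pi(s))$, so that $\Gamma'=\gamma$ by (2.9). For $c>0$ put
$$f_c(R)=R-c\log R,\qquad E_c=f_c(R)-\Gamma(s).$$
Along (2.8),
$$\dot E_c=\gamma(s)\,(\Pi(s)-c). \tag{4.1}$$
We cut the plane into vertical strips, and choose $c$ in each strip so that (4.1) is non-positive.

For the present parameters,
$$\Pi=-\tfrac{14}3s+\tfrac{52}3\Phi,\qquad \Pi'=-\tfrac{14}3+\tfrac{260}9\Theta,\qquad\kappa=\tfrac{41}3,\qquad\Theta(s_*)=\tfrac{33}{52}.$$
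By Lemma 2.2, $\Pi$ is convex and $\Gamma$ is concave on $s\le1$.

The table lists ten nodes $s_0>\dots>s_9$. The values of $s,\Pi,\Gamma$ come from (A.3) and the complete elliptic integrals in [1, Table 17.1], and are accurate to $10^{-3}$. The numbers $c_i,L_i,U_i$ are chosen. The last two columns are
$$\ell_i=f_{c_i}(L_i)-f_{c_i}(L_{i-1}),\qquad u_i=f_{c_i}(U_{i-1})-f_{c_i}(U_i).$$

| $i$ | $k^2$ | $s_i$ | $\Pi_i$ | $\Gamma_i$ | $c_i$ | $L_i$ | $U_i$ | $\ell_i$ | $u_i$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 18.444 | −1.911 | | 2.66 | 18.40 | | |
| 1 | 0.99 | 0.959 | 17.152 | −1.617 | 17.1 | 2.60 | 20.55 | 0.330 | −0.260 |
| 2 | 0.95 | 0.845 | 14.473 | −1.172 | 14.4 | 2.49 | 21.88 | 0.512 | −0.427 |
| 3 | 0.9 | 0.732 | 12.586 | −1.031 | 12.5 | 2.45 | 22.17 | 0.162 | −0.125 |
| 4 | 0.8 | 0.544 | 10.466 | −1.213 | $\Pi_*$ | 2.49 | 21.71 | ≥ −0.165 | ≥ 0.195 |
| 5 | 0.7 | 0.371 | 9.305 | −1.694 | 10.5 | 2.64 | 20.73 | −0.464 | 0.495 |
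| 6 | 0.6 | 0.195 | 8.643 | −2.392 | 9.31 | 2.93 | 19.40 | −0.680 | 0.713 |
| 7 | 0.5 | 0 | 8.331 | −3.332 | 8.65 | 3.47 | 17.60 | −0.923 | 0.958 |
| 8 | 0.4 | −0.235 | 8.347 | −4.622 | 8.35 | 4.66 | 14.90 | −1.272 | 1.309 |
| 9 | 0.3 | −0.549 | 8.795 | −6.520 | 8.8 | | | | |

Let strip $i$ be $s_i\le s\le s_{i-1}$. We have $\Theta(s_4)\approx0.458$ and $\Theta(s_3)\approx0.659$. So $s_*$ lies in strip 4, $\Pi$ is increasing on $[s_4,1]$, and $10.4<\Pi_*<12.6$. The entries $\ell_4,u_4$ decrease with $c_4$ and are evaluated at $c_4=12.6$.

The function $E_{c_i}$ is non-increasing along orbits in strip $i$, for the following reasons.

- In strips 1–3 we have $\gamma<0$ and $\Pi\ge c_i$.
- In strip 4 the factors in (4.1) have opposite signs.
- In strips 5–9 we have $\gamma>0$, and $\Pi\le c_i$ by convexity.

The table shows, with margins above $0.01$, that
$$\ell_i>\Gamma_i-\Gamma_{i-1},\qquad u_i>\Gamma_{i-1}-\Gamma_i\qquad(1\le i\le8). \tag{4.2}$$
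In strip $i\le8$, consider the level curve of $E_{c_i}$ in $R<c_i$ through $(s_i,L_i)$, and the level curve in $R>c_i$ through $(s_{i-1},U_{i-1})$. By (4.2) and the concavity of $\Gamma$, both are graphs over the whole strip. The lower one ends below $L_{i-1}$, and the upper one ends above $U_i$. Let $\mathcal R_i$ be the region between them. Orbits cannot leave $\mathcal R_i$ through either curve.

In strip 9, let $\mathcal R_9=\{E_{8.8}\le E_{8.8}(s_8,U_8)\}$. We have
$$f_{8.8}(U_8)-f_{8.8}(L_8)>0.01,\qquad \min f_{8.8}-f_{8.8}(U_8)>-1.47>\Gamma_9-\Gamma_8 .$$
So $\mathcal R_9$ contains $\{s_8\}\times[L_8,U_8]$ and does not reach $s=s_9$.

Now let $1\le i\le8$. An orbit leaving $\mathcal R_i$ to the left has $L_i\le R\le\Pi_i<U_i$, so it enters $\mathcal R_{i+1}$. An orbit leaving $\mathcal R_{i+1}$ to the right has $L_i<\Pi_i\le R\le U_i$, so it enters $\mathcal R_i$.

The point $(1,8/3)$ lies in $\mathcal R_1$. Its orbit therefore stays in $\bigcup\mathcal R_i$ until its first return to $s=1$. At that return it would have $R\le U_0=18.4$. But a return requires $R\ge\Pi(1)=166/9>18.4$. So there is no return. ∎

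Combining this with Theorem 4.3, we obtain the following.

**Theorem 4.5.** *Let $\sigma=10$ and $\beta=8/3$. For all sufficiently large $\rho$, every solution of (1.1) outside the stable manifolds of the three equilibria converges to $\mathbf X_{\rm sym}$. In particular, $\mathbf X_{\rm sym}$ is the only periodic orbit, and its basin is open, dense and of full measure.*

Indeed, here $\lambda=33/14>1$. So all three equilibria are unstable for large $\rho$, and their stable manifolds have dimension at most two.

## 5. Implications for infinite time averages

If a solution converges to an equilibrium or a periodic orbit, it has the same time averages as that orbit. Theorems 4.1 and 4.5 therefore determine the typical mean of every continuous observable.

For the transport, the third equation of (1.1) gives $H=\beta\overline Z$, where the bar denotes the time average. Let $a,\mu$ be as in Appendix A, evaluated at $q_1$. There $\dot A=0$ gives $B=\beta\sigma/(2\sigma a+b\mu)$. We recover the leading-order transport of [10] in the form
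$$\lim_{\rho\to\infty}\frac{H_{\rm sym}}{H_\pm}=1+\frac{B\mu}\sigma=\frac{2\sigma(a+\mu)}{2\sigma(a+\mu)-\beta\mu}\in(0,1).$$
The limit is below $1$ because $\mu<0<a+\mu$ at $q_1$.

**Corollary 5.1.** *Outside the exceptional set of Theorem 4.1, the transport equals $H_\pm$ if $\lambda<2/3$, one of $H_\pm,H_{\rm sym}$ if $2/3<\lambda<1$, and $H_{\rm sym}$ if $\lambda>1$. For $\sigma=10$, $\beta=8/3$ and all large $\rho$, it takes exactly the three values $0$, $H_\pm$ and $H_{\rm sym}$, and equals $H_{\rm sym}$ almost everywhere.*

So for $\lambda>1$, the sharp bound of [13] exceeds the typical transport by an amount proportional to $\rho$. For Lorenz's parameters $q_1$ has $k^2\approx0.891$, and $H_{\rm sym}/H_\pm$ tends to approximately $0.976$.

## 6. Discussion

The periodic orbits of [10] and the equilibria account for the dynamics of the Lorenz equations at large Rayleigh number, up to an exponentially small set of initial data. Within the regions of Theorem 4.1, any further attractor has a basin of volume at most $e^{-c\sqrt\rho}$. For Lorenz's parameters there is no further attractor.

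Several questions remain open here.

- We have not treated the lines $\lambda=2/3$ and $\lambda=1$.
- Our thresholds for $\rho$ come from compactness and are not explicit.
- When (N) fails, we do not show that the exceptional set has measure zero. The formal results of [4, 14] suggest that it then contains complicated recurrent sets. Deciding whether they attract requires control of derivatives along the passages near $D_3$, which our estimates do not provide.

## Appendix A. Monotonicity of an elliptic integral expression

We prove Lemma 2.2. Let $a=A/B$ and $\mu=\langle\zeta\rangle/B$. From the explicit solutions in [10, §2.1],
$$\mu=\frac{2E}K-1,\quad k^2=\frac{1+a}2\quad\text{in }D_1,\qquad\qquad \mu=1-\frac{2(K-E)}{k^2K},\quad k^2=\frac2{1+a}\quad\text{in }D_2 .$$
Here $K,E$ are the complete elliptic integrals of modulus $k$, and $|\mu|<1$. In both cases Legendre's equations for $K$ and $E$ give
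$$2(1-a^2)\frac{d\mu}{da}=-(1+2a\mu+\mu^2). \tag{A.1}$$

Along the fast flow, $\zeta''=\eta^2-\xi^2\zeta$ has mean zero. With $\xi^2=2(A+\zeta)$ and $\eta^2=B^2-\zeta^2$, this yields
$$x=2B(a+\mu),\qquad\langle\eta^2\rangle=\tfrac23B^2(1+a\mu),\qquad\Theta=\frac12-\frac{3\mu(a+\mu)}{2(1+a\mu)}. \tag{A.2}$$
In particular $a+\mu>0$ and $1+a\mu>0$. So $\Theta>1/2$ implies $\mu<0$ and $a>0$.

Put $q=rB$, a function of $a$. Then $s=aq$. From $J=\tau\langle\eta^2\rangle$ and $\partial_AJ|_B=\tau B\mu$ we get $ds/da=q/(1+a\mu)>0$. In $D_1$ we have $\tau=4K/\sqrt B$, and hence
$$q=\Big(\frac2{K(1+a\mu)}\Big)^{2/3},\qquad s=aq,\qquad\Phi=q\Big(a+\mu+\frac23a\,\Theta\Big). \tag{A.3}$$
At $k=1$ these formulas are read as the limits $s=1$, $\Phi=4/3$.

The expansions of $K$ and $E$ give $\Theta\to0$ as $a\to-1$, and $\Theta\to2$ as $a\to1$ from either side. As $a\to\infty$ they give
$$\mu=-\frac1{4a}-\frac9{128a^3}+O(a^{-4}),\qquad \Theta=1+\frac1{16a^2}+O(a^{-3}).$$

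By (A.1) and (A.2),
$$\frac{d\Theta}{da}=\frac{3P}{4(1-a^2)(1+a\mu)^2},\qquad P=4a^2\mu+a(1+6\mu^2+\mu^4)+4\mu^3 .$$
It remains to show that $P>0$. Put $y=\mu^2$ and $n=a\mu$. Differentiating with (A.1) and using $P=0$, we find at any zero of $P$ that
$$2(1-a^2)\frac{dP}{da}=(1-y)^2\big(2+4y+n(5+y)\big). \tag{A.4}$$

At such a zero, $n$ is a root of the quadratic $\mu P=4n^2+(1+6y+y^2)n+4y^2$. At $n_0=-(2+4y)/(5+y)$ this quadratic equals $6(1-y)^3/(5+y)^2>0$. Moreover $n_0$ lies to the left of its vertex, since this is equivalent to $(y-1)(y+1)(y+11)<0$. Hence $n>n_0$, and the right-hand side of (A.4) is positive.

Suppose that $P(a_0)\le0$ for some $|a_0|<1$. Then (A.4) forces $P<0$ on $(-1,a_0)$. So $\Theta$ decreases from $0$ there, which contradicts $\Theta>0$.

Suppose that $P(a_0)\le0$ for some $a_0>1$. Then (A.4) forces $P<0$ on $(a_0,\infty)$. So $\Theta$ increases to $1$ there, which contradicts the expansion above. ∎
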